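\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Closed formulas for monotone metrics]{Closed formulas in quantum
information geometry: monotone metrics, geodesic distance and differential
transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B12, 12H05; Secondary 81P45, 37J30, 47A60}
\keywords{Monotone metric, Bures metric, Wigner--Yanase metric, Kubo--Mori
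metric, differentially algebraic function, addition theorem}

\begin{abstract}
Among the infinitely many monotone metrics on density matrices, only the Bures
metric and the Wigner--Yanase metric have a known formula for their geodesic
distance. We prove that there is no third one. For matrices of any size
$n\ge3$, the distance of every other monotone metric is differentially
transcendental. This excludes all finite expressions in algebraic, elementary,
hypergeometric, elliptic or Painlev\'e functions, even if implicit equations are
allowed. Furthermore, we show that the Bogoliubov--Kubo--Mori distance is
differentially transcendental already for $n=2$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the geodesic problem for the quantum Fisher
information metrics \cite{Pet,GI,Jen,HP}.

Let $\cD_n$ be the manifold of positive definite $n\times n$ matrices of trace
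one. By a theorem of Petz \cite{Pet}, the Riemannian metrics which contract under
quantum channels are, up to a constant factor,
\begin{equation}\label{metric}
 g^f_\rho(X,X)=\sum_{i,j}\frac{|X_{ij}|^2}{\lambda_jf(\lambda_i/\lambda_j)},
 \qquad \rho=\diag(\lambda_1,\dots,\lambda_n),
\end{equation}
extended by unitary invariance. Here $f$ is operator monotone, $f(1)=1$ and
$f(t)=tf(1/t)$. The geodesic distance $d_f$ is known in two cases, the Bures
metric \cite{Uhl} and the Wigner--Yanase metric \cite{GI}:
\begin{align}
 f(t)&=\tfrac12(1+t), &
 d_f(\rho,\sigma)&=2\arccos\Tr(\rho^{1/2}\sigma\rho^{1/2})^{1/2},\label{bures}\\
 f(t)&=\tfrac14(1+\sqrt t)^2, &
 d_f(\rho,\sigma)&=2\arccos\Tr\rho^{1/2}\sigma^{1/2}.\label{wy}
\end{align}

The lack of further formulas was pointed out by Gibilisco and Isola \cite{GI}
and by Jen\v cov\'a \cite{Jen}, who proved upper bounds instead. It is also why
Pires et al.\ \cite{Pir} restrict the optimization of their quantum speed limits
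to these two metrics. The closest negative result that we know is that the
Wigner--Yanase metric is the only monotone metric obtained by pulling back a flat
metric through the functional calculus \cite{GI}, \cite[Thm.~2.1]{HP}. This rules
out one way of finding a formula, and \eqref{bures} shows that there are others.
We prove that the list \eqref{bures}, \eqref{wy} is complete.

\subsection{Closed formulas}
An analytic function of several variables is \emph{differentially algebraic}
(D-algebraic) if it generates, together with all its partial derivatives, an
algebra of finite transcendence degree over $\C$. Otherwise it is
\emph{differentially transcendental}.

This is a generous notion of closed formula. It includes all algebraic
functions, in particular eigenvalues and spectral projections, and all solutions
of algebraic ordinary differential equations. It is stable under composition and
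under solving nondegenerate finite systems of equations, see
Appendix~\ref{app}. It does not include the Gamma function, nor arbitrary
integrals depending on parameters, and we make no claim about formulas of that
kind.

Operator monotonicity plays no role in the proof. Let $\cF$ be the set of real
analytic $f:(0,\infty)\to(0,\infty)$ which are bounded near $0$ and satisfy
$f(1)=1$, $f(t)=tf(1/t)$. All functions in Petz's theorem belong to $\cF$. For
$f\in\cF$ the metric \eqref{metric} is real analytic, so $d_f^2$ is analytic on a
connected neighborhood of the diagonal. We say that $d_f$ \emph{has a closed
form} if $d_f^2$ is D-algebraic there. It is enough that this holds on some
nonempty open subset of that neighborhood.

\begin{theorem}\label{main}
Let $n\ge3$ and $f\in\cF$. The following are equivalent.
\begin{enumerate}
\item The distance $d_f$ on $\cD_n$ has a closed form.
\item The exponential map of $(\cD_n,g^f)$ is D-algebraic near the zero section.
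\item $g^f$ is the Bures metric or the Wigner--Yanase metric.
\end{enumerate}
\end{theorem}

\subsection{Qubits}
Theorem~\ref{main} fails for $n=2$, see Sec.~\ref{rld}, and we do not give a
classification in that case. We do settle the most prominent example. The
Wigner--Yanase--Dyson metrics belong to
\[
 f_p(t)=p(1-p)\frac{(t-1)^2}{(t^p-1)(t^{1-p}-1)},\qquad -1\le p\le2 .
\]
The limiting case $f_0(t)=(t-1)/\log t$ gives the Bogoliubov--Kubo--Mori metric.

\begin{theorem}\label{qubit}
If $p=0$ or $p$ is irrational, then $d_{f_p}$ has no closed form on $\cD_2$.
\end{theorem}

\subsection{Divided differences and conjugate kernels}
In the variables $q_i=\sqrt{\lambda_i}$ the geodesic flow is governed by a kernel
$V(q_i,q_j)$ which has a double pole at $q_i=q_j$. This pole causes no monodromy,
because it is paired with $V(q_1,q_2)-V(q_3,q_2)$, which is $q_1-q_3$ times a
divided difference.

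Having a closed form is an algebraic property. It survives when the kernels are
replaced by other solutions of the same differential equations, whereas the
cancellation in the divided difference need not survive. This forces an addition
theorem on $V$, and then forces $V$ to be rational. For rational $V$ the
monodromy at infinity leaves two possibilities.

The use of Galois groups of variational equations goes back to Morales-Ruiz,
Ramis and Sim\'o \cite{MRS}, and the use of their growing dimension as an
obstruction to Casale and Weil \cite{CW}. Lemma~\ref{galois} is an elementary
relative of the hypertranscendence criteria of parameterized Galois theory
\cite{CS,HMO}. The passage from addition theorems to algebraic groups is
classical \cite{Pai,Wei}.

\section{An abstract lemma on linear systems with a parameter}

\subsection{Notation}
All differential fields have characteristic zero. The letter $\ell$ denotes a
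formal parameter with $\ell'=0$. The coefficient of $\ell^m$ in a series $Q$ is
written $Q_m$. For Picard--Vessiot theory we refer to \cite[Chap.~1]{PS}.

\begin{lemma}\label{galois}
Let $K$ be a differential field and $A\in\ell\,\ssl_2(K[[\ell]])$. Suppose that
$Y'=AY$ has a solution $Y=1+O(\ell)$ whose coefficients lie in a differential
extension of $K$ of finite transcendence degree. Then there is
$Q\in\ssl_2(K[[\ell]])$ with $Q_0\ne0$ and
\begin{equation}\label{adj}
 Q'=[A,Q].
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the field of constants and $r$ the transcendence degree. A solution
of \eqref{adj} over $K\otimes_C\overline C$ yields one over $K$, by applying a
suitable $C$-linear functional $\overline C\to C$. So we may assume
$C=\overline C$.

Solve $\tilde Y_m'=\sum_{i=1}^mA_i\tilde Y_{m-i}$, $\tilde Y_0=1$, recursively,
adjoining a transcendental primitive whenever there is none in the field already
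constructed. This creates no new constants. Thus $\tilde Y\bmod\ell^N$ generates a
Picard--Vessiot extension of $K$. Its Galois group $G_N$ acts by
$\tilde Y\mapsto\tilde YM$ with $M\in SL_2(C[\ell]/\ell^N)$, $M\equiv1\bmod\ell$.
Hence $G_N$ is unipotent and connected. The Picard--Vessiot ring is also a
quotient of $K[Y\bmod\ell^N]$ by a maximal differential ideal, so
$\dim G_N\le r$.

The maps $G_{N+1}\to G_N$ are surjective, so for large $N$ they induce
isomorphisms of Lie algebras. Consequently
$\mathfrak g=\varprojlim\operatorname{Lie}G_N\subset\ssl_2(C[[\ell]])$ is nilpotent.
Its span over $C((\ell))$ is a nilpotent subalgebra of $\ssl_2$, and therefore has
dimension at most one. Choose $B\in\ssl_2(C[[\ell]])$ with $B_0\neq0$ which
commutes with $\mathfrak g$. Then $Q=\tilde YB\tilde Y^{-1}$ solves \eqref{adj}.
Its truncations are fixed by the groups $G_N$, so its coefficients lie in $K$.
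\end{proof}

\subsection{Residues}
We will apply this to
\begin{equation}\label{entries}
 A=\begin{pmatrix}0&b\\c&0\end{pmatrix},\qquad
 Q=\begin{pmatrix}h&e^+\\e^-&-h\end{pmatrix}.
\end{equation}
Then \eqref{adj} reads
\begin{equation}\label{comp}
 h'=be^--ce^+,\qquad (e^+)'=-2bh,\qquad (e^-)'=2ch .
\end{equation}
In particular $Q_0$ is constant.

\begin{lemma}\label{residue}
Let the coefficients of $b,c,Q$ be meromorphic near $t_1\in\C$, with $b_0=c_0=0$.
Assume that $b_2$ and all $c_m$ are holomorphic, that $Q_0\ne0$, and that
\eqref{comp} holds up to order $\ell^3$. Put $\hat c=\int_{t_1}^tc_1$ and
$r_i=\Res_{t_1}b_1\hat c^{\,i}$.
\begin{enumerate}
\item If $r_0\ne0$, then $e_0^+\ne0$, and $P=-h_1/e^+_0$ is the primitive of $c_1$
with $P(t_1)=-r_1/r_0$.
\item If $r_0=0$ and $r_1\ne0$, then $e_0^\pm=0$, and $P=e_1^-/(2h_0)$ is the
primitive of $c_1$ with $P(t_1)=-r_2/(2r_1)$.
\end{enumerate}
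\end{lemma}

\begin{proof}
We use repeatedly that a derivative has no residue. The equations of order one
are
\[
 h_1'=b_1e_0^--c_1e_0^+,\qquad (e_1^+)'=-2b_1h_0,\qquad (e_1^-)'=2c_1h_0 .
\]
The equations for $e_2^\pm$ give $\Res b_1h_1=\Res c_1h_1=0$.

1. Here $h_0=e_0^-=0$. So $e_0^+\ne0$ and $P'=c_1$. The relation $\Res b_1P=0$ is
the claim.

2. Now $b_1$ has a meromorphic primitive $\hat b$, and
$h_1=e_0^-\hat b-e_0^+\hat c+\text{const}$. Hence $\Res b_1h_1=-e_0^+r_1$ and
$\Res c_1h_1=-e_0^-r_1$. Thus $e_0^\pm=0$, $h_0\ne0$, $P'=c_1$, and $h_1$ is
constant. Next,
\[
 h_2'=b_1e_1^--c_1e_1^+=-(e_1^+P)' .
\]
The equation for $e_3^-$ gives $\Res c_1h_2=0$, that is $\Res PP'e_1^+=0$.
Integrating by parts we find $0=\Res b_1P^2=r_2+2r_1P(t_1)$.
\end{proof}

\section{The reduced geodesic flow}

\subsection{The kernel}
Fix $f\in\cF$ and put
\[
 \phi(x)=\frac{2f(x^2)}{(x^2-1)^2},\qquad V(x,y)=y^{-2}\phi(x/y).
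\]
Then $V$ is symmetric, $\phi$ is bounded as $x\downarrow0$, and
\begin{equation}\label{phi}
 \phi(1/x)=x^2\phi(x),\qquad \phi(x)=\frac1{2(x-1)^2}+O(1)\quad(x\to1).
\end{equation}
So $\phi$ has a primitive $\Phi$ which is meromorphic near $(0,\infty)$. The
Wigner--Yanase and Bures metrics correspond, respectively, to
\begin{equation}\label{two}
 \phi(x)=\frac1{2(x-1)^2},\qquad \phi(x)=\frac1{2(x-1)^2}+\frac1{2(x+1)^2}.
\end{equation}

Formula \eqref{metric} defines $g^f$ on the cone of all positive definite
matrices. For real matrices $\rho=O\diag(q_i^2)O^T$ with distinct $q_i>0$ it
becomes
\begin{equation}\label{polar}
 \tfrac14g^f=\sum_idq_i^2+\sum_{i<j}\frac{(O^TdO)_{ij}^2}{V(q_i,q_j)} .
\end{equation}
For $3\times3$ matrices this describes a rigid body with variable moments of
inertia. Put
\begin{equation}\label{phys}
 u=V(q_1,q_2),\qquad v=V(q_2,q_3),\qquad w=V(q_1,q_3).
\end{equation}
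If $L\in\R^3$ is the angular momentum in the body frame, the geodesic equations
reduce to
\begin{equation}\label{flow}
\begin{gathered}
 \ddot q=-\tfrac12\bigl(L_1^2\nabla v+L_2^2\nabla w+L_3^2\nabla u\bigr),\\
 \dot L_1=(u-w)L_2L_3,\quad \dot L_2=(v-u)L_3L_1,\quad \dot L_3=(w-v)L_1L_2 .
\end{gathered}
\end{equation}

\subsection{Tame triples}
The system \eqref{flow} makes sense for any meromorphic functions $u,v,w$ on a
connected open subset of $\C^3$. Let $\cR(u,v,w)$ be the $\C$-algebra generated by
the $q_i$, by $u,v,w$, and by all their partial derivatives. The Taylor series in
$t$ of the flow of \eqref{flow} has its components in
$\cR(u,v,w)[\dot q,L][[t]]$.

\begin{definition}
The triple $(u,v,w)$ is \emph{tame} if these components and all their partial
derivatives with respect to $t,q,\dot q,L$ generate an algebra of finite
transcendence degree.
\end{definition}

Equivalently, the flow is D-algebraic near $t=0$ and one, hence every, initial
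point at which $u,v,w$ are holomorphic. Tameness is not affected by meromorphic
continuation.

\begin{lemma}\label{transfer}
Let $(u,v,w)$ be tame. Suppose there is a homomorphism
$\cR(u,v,w)\to\cR(\tilde u,\tilde v,\tilde w)$ which fixes the $q_i$, commutes with
the partial derivatives, and sends $u,v,w$ to $\tilde u,\tilde v,\tilde w$. Then
$(\tilde u,\tilde v,\tilde w)$ is tame.
\end{lemma}

\begin{proof}
The Taylor coefficients of the flow are universal differential polynomials in
$u,v,w$. So the algebra attached to the second triple is a homomorphic image of
the one attached to the first.
\end{proof}

\begin{prop}\label{reduction}
If $n\ge3$ and $d_f$ has a closed form on $\cD_n$, then $\phi$ is D-algebraic and
the triple \eqref{phys} is tame.
\end{prop}

\begin{proof}
Write a positive definite matrix as $r^2\sigma$ with $\sigma\in\cD_n$. The metric
of the cone is $4dr^2+r^2g^f$. Near the diagonal its squared distance is
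therefore
\[
 4\bigl(r^2+r'^2-2rr'\cos\tfrac12d_f(\sigma,\sigma')\bigr),
\]
which is D-algebraic. By Lemma~\ref{riem} the metric and the exponential map of
the cone are D-algebraic. In particular so are $f$ and $\phi$.

The matrices $\rho\oplus\lambda1_{n-3}$, with $\rho$ real of size $3$, form the
fixed point set of complex conjugation and of conjugation by $1_3\oplus U(n-3)$.
This set is totally geodesic, and for $n>3$ it is a Riemannian product. Hence the
geodesic flow on real $3\times3$ matrices is D-algebraic near $t=0$. The passage
to $(q,\dot q,L)$ involves only algebraic functions and $V$.
\end{proof}

\subsection{The variational equation}
The set $L_1=L_2=0$ is invariant under \eqref{flow}. On it $L_3=\ell$ is constant.
In all our triples $u$ depends only on $q_1,q_2$, so that
\begin{equation}\label{base}
 \ddot q_i=-\tfrac12\ell^2\pl_iu\quad(i=1,2),\qquad \ddot q_3=0 .
\end{equation}
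Along a solution of \eqref{base}, the derivative $Y$ of $(L_1,L_2)$ with respect
to its initial value satisfies $\dot Y=AY$, with $A$ as in \eqref{entries} and
\begin{equation}\label{ve}
 b=\ell(u-w),\qquad c=\ell(v-u).
\end{equation}
Let the triple be tame, and let the initial values depend polynomially on $\ell$
and on further parameters. Then, by Lemma~\ref{closure}, the Taylor coefficients
of $Y$ in $\ell$ generate a field of finite transcendence degree. This makes
Lemma~\ref{galois} available.

\subsection{The pole test}
Let $\psi$ be meromorphic near $x_0\ne0$, with a pole of order $k$ and principal
part $\sum_{i=1}^k\psi_{-i}(x-x_0)^{-i}$. For a further function $\omega$ put
\begin{equation}\label{Omega}
\begin{split}
 \Omega_{\psi,\omega}(y)
 &=\Res_{t=x_0y}\ \psi(t/y)\int_{x_0y}^t\bigl(\omega(s)-\phi(y)\bigr)ds\\
 &=\sum_{i=2}^k\frac{\psi_{-i}\,y^i}{(i-1)!}\,\omega^{(i-2)}(x_0y)
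   -\psi_{-2}\,y^2\phi(y).
\end{split}
\end{equation}

\begin{lemma}\label{order}
If $\psi_{-1}=0$ and $\Omega_{\psi,\psi}\equiv0$, then $k=2$ and
$\psi(x_0y)=\phi(y)$.
\end{lemma}

\begin{proof}
We have $k\geq 2$. If $k\ge3$, then at $y=1$ the term $i=k$ in \eqref{Omega} has a
pole of order $2k-2$, and all other terms have poles of lower order. So $k=2$, and
$\Omega_{\psi,\psi}(y)=\psi_{-2}y^2(\psi(x_0y)-\phi(y))$.
\end{proof}

\begin{prop}[Pole test]\label{test}
Assume that $\Phi$ is not a rational function. Let $\psi$ be as above, let
$y_0>0$, $y_0\ne1$, and let $\omega$ be holomorphic near $x_0y_0$. Suppose that
the triple
\begin{equation}\label{conj}
 u=q_2^{-2}\omega(q_1/q_2),\qquad v=V(q_2,q_3),\qquad w=q_3^{-2}\psi(q_1/q_3),
\end{equation}
defined near $(x_0y_0,1,y_0)$, is tame. Then $\psi_{-1}=0$, and
$\Omega_{\psi,\omega}=0$ near $y_0$.
\end{prop}

\begin{proof}
1. Put $t_0=x_0y_0$. Take the solution of \eqref{base} with $(q_1,q_2)=(t_0,1)$
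and $(\dot q_1,\dot q_2)=(1,0)$ at time $t_0$, and with $q_3=y:=\alpha+\beta t$.
Then $q_1=t+O(\ell^2)$ and $q_2=1+O(\ell^2)$ are even in $\ell$ and do not depend
on $\alpha,\beta$.

Let $\mathcal M$ be the fraction field of the ring of holomorphic functions of
$(t,y)$ on a small bidisc centered at $(t_0,y_0)$. Equip $K=\mathcal M(\beta)$
with the derivation $\pl_t+\beta\pl_y$. The coefficients of \eqref{ve} lie in
$\mathcal M$. All $c_m$ are holomorphic, $b_2=0$, and
\[
 b_1=\omega(t)-y^{-2}\psi(t/y),\qquad c_1=\phi(y)-\omega(t).
\]
We view $K$ and the coefficients of $Y$ as germs at a point $(t_0,y_1,0)$, with
$y_1\neq y_0$ close to $y_0$. Lemma~\ref{galois} then provides
$Q\in\ssl_2(K[[\ell]])$.

2. Every constant $\Gamma$ of $K$ is a rational function of $\alpha,\beta$.
Indeed, $\Gamma$ is a function of the line $y=\alpha+\beta t$. As coordinates of
the line use its heights $y',y''$ at two generic times $t',t''$. Since $\Gamma$ is
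rational in $\beta$ for fixed $(t,y)$, it is rational in $y''$ for fixed $y'$, and
vice versa. By Hurwitz's theorem, a separately rational analytic function is
rational \cite[Chap.~IX]{BM}.

3. For $(\alpha,\beta)$ near $(y_0,0)$ the line meets the polar set $t=x_0y$ at
$t_1=x_0\alpha/(1-x_0\beta)$. The residues $r_i$ of Lemma~\ref{residue} are
holomorphic functions of $(\alpha,\beta)$. The substitution $x=t/y$,
$dx=\alpha y^{-2}dt$, and the definition \eqref{Omega} give
\[
 r_0=-\psi_{-1}/\alpha,\qquad
 r_1(\alpha,0)=\alpha^{-2}\Omega_{\psi,\omega}(\alpha).
\]
Suppose that the assertion is false. Then one of the two cases of
Lemma~\ref{residue} applies on every generic line. In either case we obtain
$P\in K$ with $P'=c_1$. Its value $P(t_1)$ is a quotient of holomorphic functions
of $(\alpha,\beta)$, whose denominator does not vanish identically on $\beta=0$.

Let $W$ be a primitive of $\omega$. Then $\Gamma=P-\Phi(y)/\beta+W(t)$ is a
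constant of $K$. Evaluating it at $t=t_1$ we find, for generic $\alpha$,
\[
 \lim_{\beta\to0}\beta\,\Gamma(\alpha,\beta)=-\Phi(\alpha).
\]
By step 2 the left hand side is rational in $\alpha$, a contradiction.
\end{proof}

\section{The classification}

Throughout Secs.~\ref{ssadd}--\ref{ssrat} we assume that $\phi$ is D-algebraic and
that the triple \eqref{phys} is tame.

\subsection{An addition theorem}\label{ssadd}
Put $\varphi(\tau)=\phi(e^\tau)$ and $F=\C(e^\tau,\varphi,\varphi',\dots)$.

\begin{lemma}\label{group}
Assume that $\Phi$ is not rational. Then there are a connected commutative
algebraic group $G$ and a holomorphic homomorphism $\gamma:\C\to G$ with Zariski
dense image such that $F=\gamma^*\C(G)$.
\end{lemma}

\begin{proof}
1. Let $N$ be minimal such that $\varphi^{(N)}$ is algebraic over
$\C(e^\tau,\varphi,\dots,\varphi^{(N-1)})$. Differentiating its minimal equation
we find $S\ne0$ such that $S$ and $S\varphi^{(N+1)}$ lie in
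$\C[e^\tau,\varphi,\dots,\varphi^{(N)}]$. So the curve
\[
 \gamma=(e^\tau,\varphi,\dots,\varphi^{(N)},1/S),
\]
defined for real $\tau$ outside a discrete set containing $0$, is an integral
curve of a polynomial vector field $\delta$. We choose $\delta$ so that it sends
the first coordinate to itself, and the coordinate $\varphi^{(i)}$ to the
coordinate $\varphi^{(i+1)}$ for $i<N$. The Zariski closure $Z$ of $\gamma$ is
irreducible and $\C(Z)=F$. An integral curve in $Z$ is determined by its first two
coordinates.

Let $T\subset Z^3$ be the Zariski closure of the points
$(\gamma(\sigma),\gamma(\tau),\gamma(\sigma-\tau))$. It is irreducible, and it is
invariant under the flows of $(\delta,0,\delta)$ and $(0,\delta,-\delta)$. The
projection $\pi:T\to Z^2$ to the first two factors is dominant.

2. We claim that $\pi$ is birational. Otherwise its fibers over a dense open set
have more than one point. By density there are real $\sigma_0,\tau_0$, with
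$\gamma$ defined at $\sigma_0,\tau_0,\sigma_0-\tau_0$, and a point
$\zeta\neq\gamma(\sigma_0-\tau_0)$ such that
$(\gamma(\sigma_0),\gamma(\tau_0),\zeta)\in T$. Let $\tilde\gamma$ be the integral
curve of $\delta$ with $\tilde\gamma(\sigma_0-\tau_0)=\zeta$. By invariance,
\begin{equation}\label{inT}
 (\gamma(\sigma),\gamma(\tau),\tilde\gamma(\sigma-\tau))\in T
 \qquad\text{near }(\sigma_0,\tau_0).
\end{equation}
The first coordinate of $\tilde\gamma(\sigma-\tau)$ is $e^{\sigma-\tau}$, by a
relation valid on $T$. Hence its second coordinate $\tilde\varphi$ differs from
$\varphi$. Put $\omega=\tilde\varphi\circ\log$ and $y_0=e^{\sigma_0-\tau_0}\ne1$.

Use $\sigma=\log(q_1/q_3)$, $\tau=\log(q_2/q_3)$ and $q_3$ as coordinates. The
generators of $\cR(u,v,w)$ are polynomials in $q_3^{\pm1}$, $e^{-\sigma}$,
$e^{-\tau}$ and the coordinates of
$(\gamma(\sigma),\gamma(\tau),\gamma(\sigma-\tau))$. By \eqref{inT}, all relations
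among them persist if $u$ is replaced by $\tilde u=q_2^{-2}\omega(q_1/q_2)$. So
$(\tilde u,v,w)$ is tame by Lemma~\ref{transfer}.

This triple continues meromorphically along the quadrant $q_1=y_0q_2$,
$q_2,q_3>0$, to the point $(y_0,1,y_0)$. Proposition~\ref{test}, with $\psi=\phi$
and $x_0=1$, gives
\[
 0=\Omega_{\phi,\omega}(y)=\tfrac12y^2\bigl(\omega(y)-\phi(y)\bigr).
\]
This contradicts $\tilde\varphi\ne\varphi$ and proves the claim.

3. Write $F_\tau$ for $F$ in the variable $\tau$. We have shown that
$F_{\sigma-\tau}\subset F_\sigma F_\tau$. By \eqref{phi} we have $F_{-\tau}=F_\tau$.
So each of the fields $F_\sigma,F_\tau,F_{\sigma+\tau}$ lies in the compositum of
the other two. Thus there is a rational map $\mu:Z\times Z\dashrightarrow Z$ with
$\mu(\gamma(\sigma),\gamma(\tau))=\gamma(\sigma+\tau)$. It is commutative and
associative, and $(z,z')\mapsto(z,\mu(z,z'))$ is birational.

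By Weil's theorem \cite{Wei}, a variety with such a law is birational to a
connected algebraic group $G$, in such a way that $\mu$ becomes the group law.
Now $\gamma(\sigma+\tau)=\gamma(\sigma)+\gamma(\tau)$ holds generically in $G$.
Hence $\gamma$ extends to a holomorphic homomorphism on $\C$.
\end{proof}

\subsection{Rationality}

\begin{prop}\label{rational}
$\Phi$ is a rational function.
\end{prop}

\begin{proof}
Suppose not, and let $G,\gamma$ be as in Lemma~\ref{group}. We regard $\varphi$
and $\chi=e^\tau$ as rational functions on $G$. By density $\chi$ is a character,
and $\varphi(-z)=\chi(z)^2\varphi(z)$.

Let $H$ be the closed subgroup of translations which fix $\varphi$. The last
identity gives $\chi^2=1$ on $H$. An element of $H\cap\ker\chi$ fixes
$\chi,\varphi,\varphi',\dots$, hence all of $\C(G)$, and so it is trivial. Thus
$H$ has at most two elements.

By \eqref{phi}, $\varphi$ is not regular at the origin. Since $G$ is smooth,
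$\varphi$ has a nonempty polar divisor $D$. Let $z_0\in D$ lie outside the divisor
of zeros. Choose $\tau_0\in\C$ with $x_0:=e^{\tau_0}=\chi(z_0)$, and put
\[
 z_1=z_0-\gamma(\tau_0)\in\ker\chi,\qquad
 \psi(x)=\varphi\bigl(z_1+\gamma(\log x)\bigr),\qquad \log x_0=\tau_0 .
\]
Then $\psi$ is meromorphic near $x_0$ and has a pole there.

The triple \eqref{phys} is the pull-back of three rational functions on $G^3$
under the Zariski dense map $q\mapsto(\gamma(\log q_i))_i$. Translation of the
first factor by $z_1$ is an automorphism of $\C(G^3)$. It fixes the $q_i$ and
commutes with the derivations. It turns \eqref{phys} into the triple \eqref{conj}
with $\omega=\psi$, which is therefore tame by Lemma~\ref{transfer}.

Apply Proposition~\ref{test} with $y_0$ close to $1$, and then Lemma~\ref{order}.
The pole of $\psi$ is double, and $\varphi(z_0+\gamma(s))=\varphi(\gamma(s))$ for
all $s$. By density, $z_0\in H$. Hence $D\subset H$.

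So $D$ is finite and $\dim G=1$. Since $G$ has a nontrivial character, $G=\C^*$.
We may choose the coordinate $z$ such that $\chi=z^m$, $m\ge1$, and
$\gamma(\tau)=e^{\tau/m}$. Then $H\subset\{\pm1\}$.

The rational function $\varphi(z)$ equals $\phi(z^m)$ for $z>0$. It is therefore
regular at $0$, and by \eqref{phi} it vanishes to order at least $2m$ at infinity.
Its poles are double and lie in $H$. If $1$ is the only pole, then $2m\le2$. If
$-1$ is a pole too, then $2m\le4$, and $m$ is odd because $H\cap\ker\chi$ is
trivial. In both cases $m=1$. So $\phi$ is rational, and its residues vanish by
\eqref{phi} and $H$-invariance. Thus $\Phi$ is rational after all.
\end{proof}

\subsection{Rational kernels}\label{ssrat}

\begin{prop}\label{final}
$\phi$ is one of the two functions \eqref{two}.
\end{prop}

\begin{proof}
By Proposition~\ref{rational}, $\phi$ is rational and has no residues. It is
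regular at $0$ and vanishes at infinity, so it is the sum of its principal parts.

1. Suppose that $\Omega_{\phi,\phi}\equiv0$ at every pole $x_0$ of $\phi$. By
Lemma~\ref{order} we have $\phi(x_0y)=\phi(y)$. Together with \eqref{phi} this
gives $x_0^2=1$, and \eqref{two} follows. So from now on let $x_0$ be a pole with
$\Omega_{\phi,\phi}\not\equiv0$.

2. Fix a generic $x\in\C$ and any $\nu\neq0$. Let $a=(a_1,a_2)$ solve
\[
 a''(s)=-\tfrac12\nabla V(a(s)),\qquad a(0)=(1,x),\qquad a'(0)=(0,\nu).
\]
Then $q=(a(\ell t),t)$ solves \eqref{base}, and the triple \eqref{phys} is
holomorphic at the initial point $(1,x,0)$. The coefficients of \eqref{ve} lie in
$K=\C(t)$, so Lemma~\ref{galois} gives $Q\in\ssl_2(\C(t)[[\ell]])$. We have
\[
 b_1=\phi(x)-\phi(t),\qquad c_1=x^{-2}\phi(t/x)-\phi(x).
\]
Moreover $b_2$ is a polynomial, because $a_1'(0)=0$, and all $c_m$ are holomorphic
at $t_1=x_0$. Rescaling $t$ in \eqref{Omega} shows that
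$r_1=-\Omega_{\phi,\phi}(1/x)\ne0$, while $r_0=0$. By Lemma~\ref{residue}, $Q_0$ is
a nonzero multiple of $\diag(1,-1)$.

3. We compute the monodromy at infinity. Let $\phi(y)=\sum_i\phi_iy^i$ near $0$,
and let $j\ge1$ be minimal with $\phi_j\ne0$. Put
\begin{gather*}
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \theta(s)=\int_0^sV(a(s'))\,ds',\\
 S_i(s)=e^{-\theta(s)J}\diag\bigl(a_2(s)^i,a_1(s)^i\bigr)e^{\theta(s)J}.
\end{gather*}
Fix $R$ large and $s_0$ small, let $\ell>0$ be small, and consider the annulus
$R\le|t|\le s_0/\ell$. There $A=\ell J(u-\diag(v,w))$, and
\[
 \diag(v,w)=\sum_i\phi_it^{-i-2}\diag\bigl(a_2(\ell t)^i,a_1(\ell t)^i\bigr).
\]
The single-valued substitution $Y=e^{\theta(\ell t)J}E\,Z$, with
$E=e^{\phi_0\ell J/t}$, turns $\dot Y=AY$ into
\[
 \dot Z=-\ell JE^{-1}\Bigl(\sum_{i\ge j}\phi_it^{-i-2}S_i(\ell t)\Bigr)E\,Z .
\]
Let $\Sigma$ be the coefficient of $s^{j+1}$ in $S_j(s)$. Substituting $s=\ell t$,
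we see that the monodromy along the outer circle is
\begin{equation}\label{mono}
 1-2\pi\mathrm i\,\phi_j\,\ell^{j+2}J\Sigma+O(\ell^{j+3}).
\end{equation}
The transport of $Z$ along $[R,s_0/\ell]$ is $1+O(\ell)$, and so is the
substitution matrix at $t=R$. Hence the monodromy $M(\ell)$ of $\dot Y=AY$ along
$|t|=R$, based at $t=R$, also has the form \eqref{mono}.

Now $M$ is holomorphic at $\ell=0$. The coefficients of $Q$ are rational, and by
\eqref{comp} they have no poles in $R\leq|t|<\infty$. As $Y^{-1}QY$ is constant,
the Taylor series of $M$ commutes with $Q(R)$. So $J\Sigma$ commutes with
$\diag(1,-1)$, which implies $\Sigma_{22}=0$. In other words,
\begin{equation}\label{vanish}
 \frac{d^{j+1}}{ds^{j+1}}\Big|_{s=0}
 \Bigl(a_1^j+(a_2^j-a_1^j)\sin^2\theta\Bigr)=0 .
\end{equation}

4. Put $s=\sigma/\nu$, $\lambda=\nu^{-2}$ and $y=x+\sigma$. Then
$a_{\sigma\sigma}=-\frac\lambda2\nabla V(a)$ with initial velocity $(0,1)$. Hence
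$a_2=y+O(\lambda)$, and
\begin{gather*}
 a_1=1+\lambda\eta(\sigma)+O(\lambda^2),\qquad
 \eta''=\phi(y)+\tfrac12y\phi'(y),\\
 \sin^2\theta=\lambda\bigl(\Phi(y)-\Phi(x)\bigr)^2+O(\lambda^2).
\end{gather*}
The coefficient of $\lambda$ in \eqref{vanish}, with $\sigma$ in place of $s$, gives
the following identity of rational functions of $x$:
\begin{equation}\label{ode}
 j\bigl(\phi+\tfrac12x\phi'\bigr)^{(j-1)}
 +\bigl((x^j-1)\Phi^2\bigr)^{(j+1)}
 -2\Phi\,\bigl((x^j-1)\Phi\bigr)^{(j+1)}=0 .
\end{equation}

5. Let $\xi$ be any pole of $\phi$, say $\phi\sim\kappa(x-\xi)^{-k}$ with $k\ge2$.
Let $\varepsilon\in\{0,1\}$ be the order of vanishing of $x^j-1$ at $\xi$. The
first term of \eqref{ode} has a pole of order exactly $k+j$. In the sum of the
other two, the coefficient of $(x-\xi)^{-(2k+j-1-\varepsilon)}$ is a nonzero multiple
of
\[
 (2k-2-\varepsilon)_{j+1}-2\,(k-1-\varepsilon)_{j+1},
\]
and there are no poles of higher order. Here $(z)_m=z(z+1)\cdots(z+m-1)$.
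Comparing the factors one by one shows that this number is positive. Hence
$k+j=2k+j-1-\varepsilon$, which forces $k=2$ and $\varepsilon=1$.

The leading terms of \eqref{ode} now give $\frac12j\xi\kappa=j\kappa^2/\xi$, that is
$\kappa=\xi^2/2$. By \eqref{phi}, $1/\xi$ is a pole too, with leading coefficient
$\kappa/\xi^2=1/2$. But the formula just proved gives $\xi^{-2}/2$ for that
coefficient. So $\xi^2=1$ and $\kappa=1/2$, and \eqref{two} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Statements (1) and (2) are equivalent by Lemma~\ref{riem}. The implication from
(1) to (3) follows from Propositions~\ref{reduction} and~\ref{final}. The converse
follows from \eqref{bures}, \eqref{wy} and Lemma~\ref{closure}. \qed

\section{Examples}

The real matrices form a totally geodesic surface in $\cD_2$. With
$q=(\cos\vartheta,\sin\vartheta)$ and a rotation angle $\varkappa$, formula
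\eqref{polar} reads
\[
 \tfrac14g^f=d\vartheta^2+u^{-1}d\varkappa^2,\qquad
 u=V(\cos\vartheta,\sin\vartheta).
\]

\subsection{Proof of Theorem \ref{qubit}}
Suppose that $d_{f_p}$ has a closed form on $\cD_2$. A geodesic of unit speed for
$\frac14g^f$, with angular momentum $\ell$, satisfies $\dot\vartheta^2=1-\ell^2u$.
By Lemmas~\ref{riem} and~\ref{closure}, the travel time
$\int_{\vartheta_0}^\vartheta(1-\ell^2u)^{-1/2}d\vartheta$ is D-algebraic in
$(\vartheta,\ell)$. Expanding in $\ell$, we see that the primitives
$\int u^kd\vartheta$, $k\ge1$, generate an algebra of finite transcendence degree.

Put $\tau=\log\tan\vartheta$, $s_p(\tau)=p^{-1}\sinh p\tau$ and $s_0(\tau)=\tau$.
Then
\[
 d\vartheta=\frac{d\tau}{2\cosh\tau},\qquad
 u=\frac{\cosh\tau}{s_p(\tau)\,s_{1-p}(\tau)} .
\]
Let $K=\C(e^\tau,\tau)$ if $p=0$, and $K=\C(e^\tau,e^{p\tau})$ otherwise. By
Ostrowski's theorem \cite{Ost}, if primitives of elements of $K$ are algebraically
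dependent over $K$, then a nontrivial $\C$-linear combination of them lies in
$K$. So some sum $\sum_{k=1}^N\mu_ku^k/\cosh\tau$ with $\mu_N\ne0$ is a derivative
in $K$.

The two generators of $K$ are algebraically independent. Multiplying $e^\tau$ by
$e^a$ and fixing the other generator is therefore an automorphism of the
differential field $K$. It follows that
\[
 \sum_{k=1}^N\mu_k\Res_{\tau=0}
 \frac{(1-p)^k\cosh^{k-1}(\tau+a)}{s_p(\tau)^k\sinh^k\bigl((1-p)\tau+a\bigr)}=0
\]
for all small $a\ne0$. As $a\to0$, the $k$-th residue is asymptotic to a nonzero
multiple of $a^{1-2k}$. Hence $\mu_N=0$, a contradiction. \qed

\subsection{The largest monotone metric}\label{rld}
Let $f(t)=2t/(1+t)$. On $\cD_2$ we have
\[
 u=\frac{4\lambda_1\lambda_2}{(\lambda_1-\lambda_2)^2}
  =\frac1{(\lambda_1-\lambda_2)^2}-1 ,
\]
and the first term on the right is the function $u$ of the Bures metric. So the
two Hamiltonians differ by a constant multiple of the squared angular momentum,
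which Poisson commutes with both. The geodesics of $g^f$ are therefore Bures
geodesics rotated at a constant rate about the axis of the angular momentum. They
are elementary, and by Lemma~\ref{riem} the distance $d_f$ has a closed form on
$\cD_2$. By Theorem~\ref{main} it has none on $\cD_n$ for any $n\ge3$.

\appendix
\section{Differentially algebraic functions}\label{app}

For convenience we prove the standard facts used above; see \cite{vdH} for the
general theory. A map is called D-algebraic if its components are.

\begin{lemma}\label{closure}
\begin{enumerate}
\item D-algebraicity is preserved by analytic continuation, by field operations
and by partial differentiation.
\item Compositions of D-algebraic maps are D-algebraic.
\item Let $H$ be D-algebraic and $H(x,y(x))=0$, with $\pl_yH$ invertible. Then $y$
is D-algebraic.
\item If $H(x,\ell)$ is D-algebraic, then its Taylor coefficients in $\ell$ at
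$\ell=0$ together generate an algebra of finite transcendence degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate. For any analytic map $y$, the functions
$(\pl^\alpha H)\circ y$ generate a homomorphic image of the algebra generated by
the $\pl^\alpha H$, so their transcendence degree is finite. This proves (4). The
derivatives of $H\circ y$ are polynomials in these functions and in the
derivatives of $y$, which proves (2). In (3), the derivatives of $y$ of positive
order are rational in the functions $(\pl^\alpha H)(x,y(x))$.
\end{proof}

\begin{lemma}\label{riem}
Let $g$ be a real analytic Riemannian metric on a connected open subset of
$\R^m$. Its squared distance $d^2$ is D-algebraic near the diagonal if and only if
its exponential map is D-algebraic near the zero section. In that case $g$ is
D-algebraic.
\end{lemma}

\begin{proof}
If $d^2$ is D-algebraic, then so is $g$, which is half the Hessian of
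$d^2(x,\cdot)$ at $x$. Hence so are
$\exp_x^{-1}y=-\frac12\operatorname{grad}_xd^2(x,y)$ and its inverse.

Conversely, the Christoffel symbols are, up to sign, second derivatives of
$\exp_x$ at $0$. The equation $\nabla g=0$ expresses the first derivatives of $g$
polynomially through $g$ and these symbols. So $g$ is D-algebraic if $\exp$ is,
and then so is $d^2(x,y)=g_x(\exp_x^{-1}y,\exp_x^{-1}y)$.
\end{proof}

\end{document}
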